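\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[$L^p$ heat asymptotics via approximate ground states]
{$L^p$ heat asymptotics on symmetric spaces\\ via approximate ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
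Let $h_t$ be the heat kernel of a Riemannian symmetric space $G/K$ of
non-compact type and of any rank. Papageorgiou proved that
\[
\|u_0*h_t-M_p(u_0)\,h_t\|_p=\mathrm{o}(\|h_t\|_p)\qquad\text{as }t\to\infty,
\]
for $1\le p\le\infty$ and an explicit mass function $M_p(u_0)$, if $u_0$ is
integrable against an exponential weight or lies in a natural class of
bi-$K$-invariant functions. We give a short proof which needs neither the
sharp estimates and asymptotics of the heat kernel nor its critical regions.
For $p\le2$ it rests on a quadratic inequality for radial functions and on the
fact that $h_t^{p/2}$ almost minimizes the Rayleigh quotient. For $p>2$ it is
an application of dominated convergence. The proof also removes the weight, so
the theorem holds for every $u_0\in L^1(G/K)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In Euclidean space, the leading term of an integrable solution to the heat
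equation at large times depends only on its total mass. The precise statement
is classical, see \cite{Vaz17}.

\begin{theorem}
Let $G_t$ be the heat kernel of $\mathbb{R}^n$, let $u_0\in L^1(\mathbb{R}^n)$
and put $M=\int u_0$. For every $1\le p\le\infty$,
\begin{equation}\label{eq:euclid}
\|G_t\|_p^{-1}\,\|u_0*G_t-M\,G_t\|_p\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

Now let $\X=G/K$ be a Riemannian symmetric space of non-compact type with heat
kernel $h_t$, so that $u(t,\cdot)=u_0*h_t$ solves $\partial_tu=\Delta u$ with
initial datum $u_0$. For $p=1$, the analogue of \eqref{eq:euclid} is true for
bi-$K$-invariant data and false in general. This is due to V\'azquez
\cite{Vaz18} in the setting of real hyperbolic spaces, and to Anker,
Papageorgiou and Zhang \cite{APZ23} in any rank. Naik, Ray and Sarkar
\cite{NRS24} treated all $p$. With the notation of Section~\ref{sec:prelim}, put
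\[
\gamma_p=\max\{2/p-1,\,0\},\qquad
\|u_0\|_{\cL^p}=\int_G|u_0(y)|\,\varphi_{i\gamma_p\rho}(y)\dd y,
\]
and let $\cL^p(G//K)$ consist of the bi-$K$-invariant $u_0$ for which this norm
is finite. They showed that for such data the analogue of \eqref{eq:euclid}
holds with the constant $M=\cH u_0(i\gamma_p\rho)$.

Papageorgiou \cite{Pap24} discovered that no symmetry is needed if the mass is
allowed to be a function on $\X$. Her mass functions are
\begin{align}
M_p(u_0)(x)&=\int_Gu_0(y)\,e^{\frac2p\ip{\rho}{A(k(x)^{-1}y)}}\dd y,
&&1\le p\le2,\label{eq:mass1}\\
M_p(u_0)(x)&=\frac{(u_0*\varphi_0)(x)}{\varphi_0(x)},
&&2\le p\le\infty.\label{eq:mass2}
\end{align}
Let $L_{w_p}(\X)$ be the $L^1$ space with weight
$w_p(y)=e^{(1+\gamma_p)\ip{\rho}{y^+}}$.

\begin{theorem}[{\cite[Theorem 1.4]{Pap24}}]\label{thm:pap}
Let $1\le p\le\infty$. If $u_0$ belongs to $\mathcal{C}_c(\X)$, to
$L_{w_p}(\X)$ or to $\cL^p(G//K)$, then
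\begin{equation}\label{eq:main}
\|h_t\|_p^{-1}\,\|u_0*h_t-M_p(u_0)\,h_t\|_p\longrightarrow0
\qquad\text{as }t\to\infty,
\end{equation}
with either mass function when $p=2$. Moreover
$L^1(G//K)\subseteq\cL^p(G//K)$, and $M_p(u_0)$ is the constant
$\cH u_0(i\gamma_p\rho)$ when $u_0\in\cL^p(G//K)$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:pap}.
The weight plays no role in it, and we obtain the following statement.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, and let $u_0\in L^1(\X)$ or $u_0\in\cL^p(G//K)$. Then the
integral defining $M_p(u_0)$ converges absolutely almost everywhere, and
\eqref{eq:main} holds, with either mass function when $p=2$.
\end{theorem}

As $w_p\ge1$, we have $\mathcal{C}_c(\X)\subseteq L_{w_p}(\X)\subseteq L^1(\X)$.
So Theorem~\ref{thm:main} contains Theorem~\ref{thm:pap}, whose last sentence is
checked in Remark~\ref{rem:radial}. It also answers the question about general
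$L^1$ data raised in the introduction of \cite{Pap24}. For $p=1$ on real
hyperbolic spaces, Ca\~nizo, G\'arriz and Mar\'in \cite{CGM26} have already
treated unweighted data. They also obtain rates under further assumptions, by
entropy methods.

The proof in \cite{Pap24} is built on two results of Anker and Ji \cite{AnJi99}:
the sharp asymptotics of $h_t$, and the description of the critical regions
which carry its $L^p$ norm. One studies how a translation deforms these regions,
expands $h_t(y^{-1}x)/h_t(x)$ inside them, and estimates the complement
separately. The analogues for affine buildings \cite{PaTr25} and homogeneous
trees \cite{Pap26} also go through heat kernel asymptotics. That route gives
pointwise information on the quotient, which ours does not. In return, we need
only basic spherical analysis, and neither the rank nor the walls of the Weyl
chamber require any attention.

For $p\le2$ our proof has two steps.
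\begin{enumerate}[label=(\arabic*)]
\item Let $f$ be radial, with Rayleigh quotient close to the bottom $|\rho|^2$
of the spectrum. Then translating $f$ is almost the same, in $L^2$, as
multiplying it by the kernel of $M_2$ (Proposition~\ref{prop:stab}). This is
proved by expanding a square.
\item The Rayleigh quotient of $h_t^{p/2}$ tends to $|\rho|^2$
(Proposition~\ref{prop:ground}). This is proved by integrating a gradient
estimate with respect to the exponent.
\end{enumerate}
For $p>2$ it suffices to know that $h_t/h_t(e)$ tends to $\varphi_0$ from below
and that $\varphi_0\in L^p$.

Several ingredients are borrowed. The reduction to translates of $h_t$ is as in
\cite{Pap24}. Step~(1) is a version with remainder of Herz's majorization
principle \cite{Her70}. The gradient estimate has the form of Hamilton's
\cite{Ham93,Kot07}, and we prove it by the semigroup argument for the reverse
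logarithmic Sobolev inequality, see \cite{BaLe06}. Testing the Rayleigh quotient
on $h_t^{1/2}$ is the idea behind Ledrappier's inequality between entropy and the
bottom of the spectrum \cite{Led90}. The limit $h_t/h_t(e)\to\varphi_0$ is well
known, see \cite{ABJ02}. We prove all of these in the form in which we use them.

Section~\ref{sec:prelim} collects the background and Section~\ref{sec:mass}
carries out step~(1). Theorem~\ref{thm:main} is proved in
Section~\ref{sec:small} for $1\le p\le2$ and in Section~\ref{sec:large} for
$2<p\le\infty$. A brief Appendix illustrates the argument on hyperbolic space.

\section{Preliminaries}\label{sec:prelim}

The facts quoted in the first two subsections are standard, see
\cite[Ch.~IV]{Hel00}, \cite[Ch.~III, \S1]{Hel94} and \cite{GaVa88}.

\subsection{Symmetric spaces of non-compact type}
Let $G$ be a connected non-compact semisimple Lie group with finite center, $K$
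a maximal compact subgroup, and $\X=G/K$. Fix a Cartan subspace $\fa$, identified
with its dual, and a positive chamber $\fa^+$. Let $W$ be the Weyl group and
$\rho$ the half sum of the positive roots with multiplicities. The Iwasawa and
Cartan decompositions of $x\in G$ are written
\[
x\in N\exp(A(x))\,K,\qquad x\in k(x)\exp(x^+)\,K,
\]
with $A(x)\in\fa$, $k(x)\in K$ and $x^+\in\overline{\fa^+}$. Then $|x|=|x^+|$ is
the distance from $xK$ to $eK$. For almost every $x$ we have $x^+\in\fa^+$. In
that case $k(x)$ is unique modulo the centralizer of $\fa$ in $K$, and
$A(k(x)^{-1}y)$ does not depend on its choice. Since $A(x)$ lies in the convex
hull of $Wx^+$,
\begin{equation}\label{eq:kostant}
|A(x)|\le|x|,\qquad\ip{\rho}{A(x)}\le\ip{\rho}{x^+}.
\end{equation}

We view functions on $\X$ as right-$K$-invariant functions on $G$, and call them
\emph{radial} if they are bi-$K$-invariant. The Haar measure of $K$ has mass one,
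and that of $G$ induces the Riemannian volume of $\X$. We put
\[
\tau_yf(x)=f(y^{-1}x),\qquad u*f=\int_Gu(y)\,\tau_yf\dd y.
\]
Convolution of radial functions is commutative.

\subsection{Spherical Fourier analysis}
The spherical functions $\varphi_\lambda$, $\lambda\in\fa_{\mathbb{C}}$, are
radial and $W$-invariant in $\lambda$. They satisfy
\begin{gather}
\varphi_\lambda(y^{-1}x)=\int_Ke^{\ip{i\lambda+\rho}{A(kx)}}\,
e^{\ip{-i\lambda+\rho}{A(ky)}}\dd k,\label{eq:split}\\
\int_K\varphi_\lambda(ykx)\dd k=\varphi_\lambda(y)\,\varphi_\lambda(x).
\label{eq:product}
\end{gather}
For $y=e$, \eqref{eq:split} is Harish-Chandra's integral formula, and for $x=e$
it gives $\varphi_\lambda(y^{-1})=\varphi_{-\lambda}(y)$. As $-\rho\in W\rho$,
\begin{equation}\label{eq:moments}
\int_Ke^{s\ip{\rho}{A(ky)}}\dd k=\varphi_{\pm i(s-1)\rho}(y),
\qquad s\in\mathbb{R}.
\end{equation}
This equals $1$ for $s=0$, hence also for $s=2$. By convexity it is at most $1$
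for $0\le s\le2$. From the integral formula, \eqref{eq:kostant} and
$0\le1-\cos\theta\le\theta^2/2$ we get
\begin{equation}\label{eq:cos}
0\le\varphi_0(y)-\re\varphi_\lambda(y)\le\tfrac12|\lambda|^2|y|^2\varphi_0(y),
\qquad\lambda\in\fa.
\end{equation}
By Harish-Chandra's estimate, $\varphi_0$ vanishes at infinity and belongs to
$L^r(\X)$ for every $r>2$.

The spherical transform $\cH f(\lambda)=\int_Gf\,\varphi_{-\lambda}$ extends to
an isometry from radial $L^2$ functions into $L^2(\fa,\sigma)$. The Plancherel
measure $\sigma$ has an almost everywhere positive density of polynomial growth.
Under $\cH$, the operator $-\Delta$ becomes multiplication by
$|\lambda|^2+|\rho|^2$. Since $\X$ is complete, the form domain of $\Delta$ is
$H^1(\X)=\{f\in L^2:|\nabla f|\in L^2\}$. Thus, for radial $f\in H^1(\X)$,
\begin{equation}\label{eq:energy}
\cE(f):=\|\nabla f\|_2^2-|\rho|^2\|f\|_2^2
=\int_\fa|\lambda|^2\,|\cH f(\lambda)|^2\dd\sigma(\lambda)\ge0.
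\end{equation}
By \emph{approximate ground states} we mean a family of such functions with
$\|f\|_2=1$ and $\cE(f)\to0$.

\subsection{The heat kernel}
We have $e^{t\Delta}f=f*h_t$, where $h_t$ is a smooth positive radial function
of integral one with $h_t(x^{-1})=h_t(x)$. The functions $h_t$, $|\nabla h_t|$
and $\Delta h_t$ are bounded, uniformly for $t\ge1$. Moreover, see \cite{Gan68},
\begin{equation}\label{eq:heat}
h_t(x)=\int_\fa e^{-t(|\lambda|^2+|\rho|^2)}\varphi_\lambda(x)\dd\sigma(\lambda),
\qquad
\int_Gh_t\,\varphi_\lambda=e^{-t(\ip{\lambda}{\lambda}+|\rho|^2)}.
\end{equation}
For real $\lambda$, the second formula says that the image under $A$ of the
measure $h_t(x)e^{\ip{\rho}{A(x)}}\dd x$ is Gaussian. It therefore holds for all
$\lambda\in\fa_{\mathbb{C}}$.

\begin{lemma}\label{lem:ratio}
There is a function $\kappa(t)$, tending to $0$ as $t\to\infty$, such that
\[
0\le\varphi_0(x)-\frac{h_t(x)}{h_t(e)}\le\min\{1,\kappa(t)|x|^2\}\,\varphi_0(x)
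\qquad\text{for all }x\in G.
\]
Furthermore, $h_t(e)=e^{-|\rho|^2t+\mathrm{o}(t)}$.
\end{lemma}

\begin{proof}
Let $\nu_t$ be the probability measure proportional to
$e^{-t|\lambda|^2}\dd\sigma(\lambda)$, and put
$\kappa(t)=\int|\lambda|^2\dd\nu_t$. For $\eta>0$ and $t\ge1$,
\[
\kappa(t)\le4\eta^2+
\frac{e^{-4\eta^2(t-1)}\int_\fa|\lambda|^2e^{-|\lambda|^2}\dd\sigma(\lambda)}
{e^{-\eta^2t}\,\sigma\{|\lambda|\le\eta\}},
\]
so $\kappa(t)\to0$. By \eqref{eq:heat} we have
$0<h_t/h_t(e)=\int\re\varphi_\lambda\dd\nu_t(\lambda)$, and \eqref{eq:cos} gives
the first claim. The second follows from
$\frac{\mathrm{d}}{\mathrm{d}t}\log h_t(e)=-|\rho|^2-\kappa(t)$.
\end{proof}

\section{Approximate ground states and mass functions}\label{sec:mass}

The mass functions \eqref{eq:mass1} and \eqref{eq:mass2} are the integrals of
$u_0$ against $m_\partial^{2/p}$ and $m_0$ respectively, where
\[
m_\partial(y,x)=e^{\ip{\rho}{A(k(x)^{-1}y)}},\qquad
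m_0(y,x)=\frac{\varphi_0(y^{-1}x)}{\varphi_0(x)}.
\]
These kernels have three properties in common, which allow us to treat them
together.

\begin{lemma}\label{lem:kernel}
Let $m\in\{m_\partial,m_0\}$. For every $y\in G$ and almost every $x\in G$,
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
\item $0<m(y,x)\le e^{\ip{\rho}{y^+}}$;
\item $m(y,x)^{-1}\le m(y^{-1},y^{-1}x)$;
\item $\int_Km(y,kx)\dd k=\varphi_0(y)$ and $\int_Km(y,kx)^2\dd k\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m_\partial$, (i) is \eqref{eq:kostant} and (iii) is \eqref{eq:moments} with
$s=1,2$. To prove (ii), put $H=A(k(x)^{-1}y)$. Then $y\in k(x)N\exp(H)K$, so
\[
y^{-1}x\in K\exp(-H)\,N\exp(x^+)\,K=KN\exp(x^+-H)\,K.
\]
By \eqref{eq:kostant}, $\ip{\rho}{x^+-H}\le\ip{\rho}{(y^{-1}x)^+}$, that is,
\begin{equation}\label{eq:busemann}
m_\partial(y,x)\ge e^{\ip{\rho}{x^+}-\ip{\rho}{(y^{-1}x)^+}}.
\end{equation}
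Replacing $(y,x)$ by $(y^{-1},y^{-1}x)$ turns the right-hand side into its
reciprocal. The product of the two inequalities is (ii).

For $m_0$, (i) follows from \eqref{eq:split} and \eqref{eq:kostant}, (ii) is an
equality, and the first half of (iii) is \eqref{eq:product}. Finally, by
\eqref{eq:split} and the Cauchy--Schwarz inequality,
\[
\varphi_0(y^{-1}kx)^2\le\varphi_0(x)\int_Ke^{\ip{\rho}{A(k'x)}}\,
e^{2\ip{\rho}{A(k'k^{-1}y)}}\dd k'.
\]
The right-hand side has integral $\varphi_0(x)^2$ over $k\in K$, by
\eqref{eq:moments}.
\end{proof}

Substituting $kx$ for $x$ and averaging over $K$, we see from (iii) that for
radial $F\ge0$,
\begin{equation}\label{eq:average}
\int_Gm(y,\cdot)\,F=\varphi_0(y)\int_GF,\qquad
\int_Gm(y,\cdot)^2\,F\le\int_GF.
\end{equation}

The next inequality explains the form of the mass functions. It does not involve
the heat equation.

\begin{proposition}\label{prop:stab}
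Let $m\in\{m_\partial,m_0\}$ and let $f\in H^1(\X)$ be real and radial. For
every $y\in G$,
\[
\|\tau_yf-m(y,\cdot)f\|_2^2\le|y|^2\,e^{\ip{\rho}{y^+}}\varphi_0(y)\,\cE(f).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}(ii), the substitution $x\mapsto yx$ and
\eqref{eq:average},
\[
\int_G\frac{(\tau_yf)^2}{m(y,\cdot)}\le\int_Gm(y^{-1},\cdot)\,f^2
=\varphi_0(y)\|f\|_2^2=\int_Gm(y,\cdot)\,f^2.
\]
Expanding the square, we obtain
\begin{equation}\label{eq:square}
\int_G\frac{\bigl(\tau_yf-m(y,\cdot)f\bigr)^2}{m(y,\cdot)}
\le2\varphi_0(y)\|f\|_2^2-2\int_G(\tau_yf)\,f.
\end{equation}
In the last integral we may replace $\tau_yf$ by its radial part
$x\mapsto\int_Kf(y^{-1}kx)\dd k$. This function has spherical transform
$\varphi_{-\lambda}(y)\cH f(\lambda)$, by \eqref{eq:product} for compactly
supported $f$ and by density in general. By the Plancherel theorem,
\eqref{eq:cos} and \eqref{eq:energy}, the right-hand side of \eqref{eq:square} is
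\[
2\int_\fa\bigl(\varphi_0(y)-\re\varphi_\lambda(y)\bigr)\,
|\cH f(\lambda)|^2\dd\sigma(\lambda)\le|y|^2\varphi_0(y)\,\cE(f).
\]
It remains to bound the denominator in \eqref{eq:square} by
Lemma~\ref{lem:kernel}(i).
\end{proof}

\begin{remark}\label{rem:radial}
We saw after \eqref{eq:moments} that $0<\varphi_{i\gamma_p\rho}\le1$. Hence
$L^1(G//K)\subseteq\cL^p(G//K)$. If $u_0\in\cL^p(G//K)$, substitute $ky$ for $y$
in the integral defining $M_p(u_0)$ and average over $K$. Using
\eqref{eq:moments} for \eqref{eq:mass1} and \eqref{eq:product} for
\eqref{eq:mass2}, we find that the integral converges absolutely and that
\[
M_p(u_0)\equiv\int_Gu_0\,\varphi_{i\gamma_p\rho}=\cH u_0(i\gamma_p\rho).
\]
This is the computation of \cite[Section 3]{Pap24}. It proves the last sentence
of Theorem~\ref{thm:pap}.
\end{remark}

\section{\texorpdfstring{$L^p$ convergence, $1\le p\le2$}{Lp convergence, p at most 2}}
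\label{sec:small}

We shall apply Proposition~\ref{prop:stab} to the normalized powers
\[
f_{t,p}=h_t^{p/2}\big/\|h_t^{p/2}\|_2,
\]
once we know that they are approximate ground states.

\begin{proposition}\label{prop:ground}
Let $1\le p\le2$. Then $f_{t,p}\in H^1(\X)$ for $t>1$, and $\cE(f_{t,p})\to0$ as
$t\to\infty$.
\end{proposition}

Two lemmas prepare the proof. The first is Hamilton's estimate with the constant
that it has in non-negative Ricci curvature. For radial solutions, the
commutativity of convolution takes the place of the curvature assumption.

\begin{lemma}\label{lem:gradient}
For $t>1$ we have, everywhere on $\X$,
\[
(t-1)\,|\nabla\log h_t|^2\le\log\frac{\|h_1\|_\infty}{h_t}.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For $1\le s\le t$ put $v_s=h_s+\varepsilon$ and
$Q_s=|\nabla v_s|^2/v_s$. These functions are smooth, radial and uniformly
bounded. Let $s<t$. By commutativity,
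\[
v_t=h_{t-s}*v_s=\int_Gh_{t-s}(y)\,\tau_yv_s\dd y.
\]
As $G$ acts by isometries, $|\nabla v_t|\le h_{t-s}*|\nabla v_s|$. The
Cauchy--Schwarz inequality gives $|\nabla v_t|^2\le(h_{t-s}*Q_s)\,v_t$. Using
commutativity once more,
\[
Q_t\le h_{t-s}*Q_s=e^{(t-s)\Delta}Q_s.
\]
Now $(\partial_s-\Delta)(v_s\log v_s)=-Q_s$. Duhamel's formula for this bounded
solution yields
\[
(t-1)\,Q_t\le\int_1^te^{(t-s)\Delta}Q_s\dd s
=e^{(t-1)\Delta}(v_1\log v_1)-v_t\log v_t
\le v_t\log\frac{\|v_1\|_\infty}{v_t}.
\]
Divide by $v_t$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:endpoints}
The function $h_t^{1/2}$ is integrable for every $t>0$. As $t\to\infty$,
\[
\int_Gh_t^{1/2}\le e^{4|\rho|^2t+\mathrm{o}(t)},\qquad
\int_Gh_t^2=e^{-2|\rho|^2t+\mathrm{o}(t)}.
\]
\end{lemma}

\begin{proof}
Let $r>2$. Jensen's inequality and \eqref{eq:moments} give
$\varphi_0^{-r}\le\varphi_{i(r+1)\rho}$. By the Cauchy--Schwarz inequality and
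\eqref{eq:heat},
\[
\Bigl(\int_Gh_t^{1/2}\Bigr)^2\le\int_G\varphi_0^{r}\,\int_Gh_t\,\varphi_0^{-r}
\le\|\varphi_0\|_r^r\;e^{r(r+2)|\rho|^2t}.
\]
The first estimate follows because $r>2$ is arbitrary. The second integral equals
$h_{2t}(e)$, to which Lemma~\ref{lem:ratio} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ground}]
For $t>1$ let $g_t=h_t/\|h_1\|_\infty$, so that $0<g_t\le1$. Put
\[
\Lambda_t(q)=\frac1{t-1}\log\int_Gg_t^{\,q},\qquad q\ge\tfrac12.
\]
This function is finite and continuous because $g_t^{1/2}\in L^1$, and convex by
H\"older's inequality. For $q>\frac12$ we may differentiate under the integral
sign, since $g_t^{\,q}\log(1/g_t)\le g_t^{1/2}/(q-\frac12)$. Thus
$J_t=-\Lambda_t'$ is finite and non-increasing on $(\frac12,\infty)$. By
Lemma~\ref{lem:gradient},
\begin{equation}\label{eq:J}
\frac4{q^2}\,\|\nabla f_{t,q}\|_2^2
=\frac{\int_Gg_t^{\,q}\,|\nabla\log h_t|^2}{\int_Gg_t^{\,q}}
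\le\frac{\int_Gg_t^{\,q}\log(1/g_t)}{(t-1)\int_Gg_t^{\,q}}=J_t(q).
\end{equation}
Hence $f_{t,q}\in H^1(\X)$, and \eqref{eq:energy} shows that
$J_t(q)\ge4|\rho|^2/q^2$ for all $q>\frac12$.

On average over $q$, this lower bound is asymptotically attained. Indeed, by
Lemma~\ref{lem:endpoints},
\[
\int_{1/2}^2\Bigl(J_t(q)-\frac{4|\rho|^2}{q^2}\Bigr)\dd q
=\Lambda_t(\tfrac12)-\Lambda_t(2)-6|\rho|^2
\le(4+2-6)|\rho|^2+\mathrm{o}(1)=\mathrm{o}(1).
\]
The integrand is non-negative, so its integral over any subinterval also tends
to $0$. For $\frac12<a<p$, the monotonicity of $J_t$ now gives
\[
J_t(p)\le\frac1{p-a}\int_a^pJ_t(q)\dd q\le\frac{4|\rho|^2}{a^2}+\mathrm{o}(1).
\]
Let $t\to\infty$ and then $a\to p$. We get $J_t(p)\to4|\rho|^2/p^2$, and by
\eqref{eq:J},
\[
0\le\cE(f_{t,p})\le\tfrac{p^2}4J_t(p)-|\rho|^2\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $1\le p\le2$ and $u_0\in L^1(\X)$]
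Let $m=m_\partial$ if $p<2$, and let $m$ be either kernel if $p=2$. Then
$M_p(u_0)=\int_Gu_0(y)\,m(y,\cdot)^{2/p}\dd y$. By \eqref{eq:average},
\begin{equation}\label{eq:noweight}
\|m(y,\cdot)^{2/p}\,h_t\|_p\le\|h_t\|_p\qquad\text{for all }y\in G.
\end{equation}
Minkowski's inequality gives $\|M_p(|u_0|)\,h_t\|_p\le\|u_0\|_1\|h_t\|_p$, so
$M_p(|u_0|)$ is finite almost everywhere. Put
\[
D_t(y)=\|h_t\|_p^{-1}\,\|\tau_yh_t-m(y,\cdot)^{2/p}\,h_t\|_p.
\]
Then $D_t\le2$ by \eqref{eq:noweight}. Write $f=f_{t,p}$. The inequality
$|a-b|^p\le|a^p-b^p|$ for $a,b\ge0$, the Cauchy--Schwarz inequality and
\eqref{eq:average} give
\[
D_t(y)^p\le\bigl\|(\tau_yf)^2-m(y,\cdot)^2f^2\bigr\|_1
\le2\,\|\tau_yf-m(y,\cdot)f\|_2.
\]
For each $y$ this tends to $0$, by Propositions~\ref{prop:stab}
and~\ref{prop:ground}. By Minkowski's inequality and dominated convergence,
\[
\|h_t\|_p^{-1}\,\|u_0*h_t-M_p(u_0)\,h_t\|_p
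\le\int_G|u_0(y)|\,D_t(y)\dd y\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Radial initial data which are not integrable}
Since $\cL^1(G//K)=L^1(G//K)$, let $1<p\le2$, with conjugate exponent $p'$. As in
\cite{NRS24,Pap24}, we use Herz's inequality
\begin{equation}\label{eq:herz}
\|v*h_t\|_p\le\|v\|_{\cL^p}\,\|h_t\|_p,\qquad v\in\cL^p(G//K).
\end{equation}
It can be read off from Lemma~\ref{lem:kernel}. Indeed, let $F\ge0$ be radial with
$\|F\|_{p'}=1$. By H\"older's inequality, Lemma~\ref{lem:kernel}(ii), and
\eqref{eq:moments} with $s=2/p'=1-\gamma_p$ and $s=2/p=1+\gamma_p$,
\begin{align*}
\int_G(\tau_yh_t)\,F
&\le\Bigl(\int_Gm_\partial(y,\cdot)^{-2/p'}(\tau_yh_t)^p\Bigr)^{1/p}
\Bigl(\int_Gm_\partial(y,\cdot)^{2/p}F^{p'}\Bigr)^{1/p'}\\
&\le\varphi_{i\gamma_p\rho}(y)\,\|h_t\|_p.
\end{align*}
Integrating against $|v(y)|$ gives \eqref{eq:herz} by duality, because $|v|*h_t$
is radial.

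\begin{proof}[Proof of Theorem~\ref{thm:main} for $1<p\le2$ and $u_0\in\cL^p(G//K)$]
Let $v=u_0\mathbf{1}_{\{|x|>R\}}$. Then $u_0-v$ is integrable, so it satisfies
\eqref{eq:main}. By \eqref{eq:herz} and Remark~\ref{rem:radial}, the upper limit
of the expression in \eqref{eq:main} for $u_0$ is at most $2\|v\|_{\cL^p}$. This
tends to $0$ as $R\to\infty$.
\end{proof}

\section{\texorpdfstring{$L^p$ convergence, $2<p\le\infty$}{Lp convergence, p greater than 2}}
\label{sec:large}

In this range $\varphi_0$ belongs to $L^p\cap\mathcal{C}_0$, where
$\mathcal{C}_0$ is the space of continuous functions vanishing at infinity. We
use dominated convergence in a form which includes $p=\infty$. If a family of
functions tends to $0$ locally uniformly and is dominated by a fixed element of
$L^p\cap\mathcal{C}_0$, then it tends to $0$ in $L^p$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $2<p\le\infty$]
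For both classes of data, $\int_G|u_0|\,\varphi_0<\infty$ and
\[
\Phi:=|u_0|*\varphi_0\in L^p\cap\mathcal{C}_0.
\]
Indeed, convolution with an $L^1$ function preserves $L^p\cap\mathcal{C}_0$,
while $\Phi=\|u_0\|_{\cL^p}\,\varphi_0$ for $u_0\in\cL^p(G//K)$, by
Remark~\ref{rem:radial}. In particular $M_p(u_0)$ is defined everywhere.

Put $d_t=\varphi_0-h_t/h_t(e)$. By Lemma~\ref{lem:ratio} and dominated
convergence, $\|d_t\|_p\to0$. Thus
\begin{equation}\label{eq:norm}
\|h_t\|_p/h_t(e)\longrightarrow\|\varphi_0\|_p>0.
\end{equation}
Since $M_p(u_0)\,\varphi_0=u_0*\varphi_0$, we have
\[
\frac{u_0*h_t-M_p(u_0)\,h_t}{h_t(e)}=M_p(u_0)\,d_t-u_0*d_t.
\]
Both terms on the right are dominated by $\Phi$, because $0\le d_t\le\varphi_0$.
Let $|x|\le R$. By \eqref{eq:split} and \eqref{eq:kostant},
$\varphi_0(y^{-1}x)\le e^{|\rho|R}\varphi_0(y)$. So Lemma~\ref{lem:ratio} gives
\begin{align*}
|M_p(u_0)(x)\,d_t(x)|&\le\kappa(t)R^2\,\|\Phi\|_\infty,\\
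|(u_0*d_t)(x)|&\le e^{|\rho|R}\int_G|u_0(y)|\,\varphi_0(y)\,
\min\{1,\kappa(t)(R+|y|)^2\}\dd y.
\end{align*}
Hence both terms tend to $0$ locally uniformly, and therefore in $L^p$. Together
with \eqref{eq:norm}, this proves \eqref{eq:main}.
\end{proof}

\section{Appendix}

The following illustrations are not needed for the proof. Consider real
hyperbolic space $\mathbb{H}^n$ of curvature $-1$, where $|\rho|=\frac{n-1}2$.
Let $x$ and $y$ have polar coordinates $(r,\omega)$ and $(s,\omega')$. Then
\[
m_\partial(y,x)=(\cosh s-\sinh s\;\omega\cdot\omega')^{-\frac{n-1}2}
=\lim_{r\to\infty}e^{\frac{n-1}2(r-d(x,y))}.
\]
By the triangle inequality, $r-d(x,y)$ is non-decreasing in $r$. This is the
geometric content of \eqref{eq:busemann}. Our proof uses only this one-sided
comparison, which holds at every point. That is why it never has to locate the
bulk of $h_t^p$.

For $n=3$ one has
\[
h_t(r)=(4\pi t)^{-3/2}\,\frac r{\sinh r}\,e^{-t-r^2/4t},\qquad
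\varphi_0(r)=\frac r{\sinh r}.
\]
Here $h_t(r)/h_t(0)=\varphi_0(r)\,e^{-r^2/4t}$, in agreement with
Lemma~\ref{lem:ratio}. Along $r=2at$ with $a>0$, both sides of the inequality in
Lemma~\ref{lem:gradient} equal $(1+a)^2t+\mathrm{o}(t)$. So that inequality is
sharp to leading order, as the proof of Proposition~\ref{prop:ground} requires.

\end{document}
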